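# Spreadability from vertices: a short proof of the Evans–Gohm–Köstler theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans, Gohm and Köstler proved that semi-cosimplicial noncommutative probability spaces produce spreadable sequences, and that every spreadable distribution arises in this way. Their proof builds an infinite system of partial shifts on an inductive limit. We prove the full theorem without that system, including its $*$-version and the converse for faithful states. The idea is to omit one factor from the word $\delta^n\cdots\delta^1\delta^0$ in all possible ways. On the resulting tuples of maps, the $k$-th coface acts as deletion of the $k$-th entry.

## 1. The theorem

All algebras are complex, associative and unital. Homomorphisms are unital but need not be injective. A *probability space* $(A,\varphi)$ is an algebra with a linear functional such that $\varphi(1)=1$. A *morphism* is a homomorphism that preserves the functionals.

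In the *$*$-setting*, the algebras are $*$-algebras, the homomorphisms are $*$-homomorphisms and the functionals are positive. There $\varphi$ is *faithful* if $\varphi(a^*a)=0$ implies $a=0$. We treat both settings at once.

A *random variable* is a homomorphism from an algebra $B$ into a probability space. The *moments* of a finite or infinite sequence of random variables $x_N:B\to(A,\varphi)$ are the numbers
$$
\varphi\big(x_{N_1}(b_1)\cdots x_{N_r}(b_r)\big),\qquad b_1,\dots,b_r\in B,
$$
where the indices come in any order and may repeat. In the $*$-setting these include all $*$-moments, since $x_N(b)^*=x_N(b^*)$. A sequence $(x_N)_{N\ge0}$ is *spreadable* if every subsequence has the same moments as the whole sequence.

A *semi-cosimplicial object* (SCO) is a sequence of probability spaces $(A_n,\varphi_n)_{n\ge0}$ with morphisms $\delta^k:A_{n-1}\to A_n$ for $0\le k\le n$, called *cofaces*, such that
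$$
\delta^k\delta^j=\delta^{j+1}\delta^k:A_{n-1}\to A_{n+1}\qquad(0\le k\le j\le n).\tag{C}
$$
This is [1, Definition 1.1] with the indices renamed.

Let $A_\infty$ be the algebraic inductive limit along the maps $\delta^n:A_{n-1}\to A_n$, with canonical maps $\mu_n:A_n\to A_\infty$. Every element has the form $\mu_n(a)$, and $\varphi_\infty(\mu_n(a))=\varphi_n(a)$ makes $A_\infty$ a probability space in either setting. The morphisms $\mu_n\delta^0:A_{n-1}\to A_\infty$ are compatible, because $\mu_{n+1}\delta^0\delta^n=\mu_{n+1}\delta^{n+1}\delta^0=\mu_n\delta^0$. They induce the *full shift* $\alpha_0:A_\infty\to A_\infty$. Thus
$$
\mu_n\delta^n=\mu_{n-1},\qquad \alpha_0\mu_{n-1}=\mu_n\delta^0.\tag{L}
$$

Put $\theta_k(N)=N$ for $N<k$ and $\theta_k(N)=N+1$ for $N\ge k$. Say that a sequence $(x_N)$ *generates an SCO* if the subalgebras $A_n$ generated by $x_0(B),\dots,x_n(B)$, with the restricted functionals, form an SCO whose cofaces satisfy
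$$
\delta^k x_N=x_{\theta_k(N)}\qquad(0\le N<n,\ 0\le k\le n).
$$

**Theorem** (Evans–Gohm–Köstler [1, Theorems 4.3 and 4.5]). *The following hold in both settings.*

1. *For every SCO, the sequence $\iota_N=\alpha_0^N\mu_0:A_0\to A_\infty$, $N\ge0$, is spreadable.*

2. *Let $\iota_N:B\to(A,\varphi)$, $N\ge0$, be random variables. Let $A^f$ be the unital free product of countably many copies of $B$, with canonical maps $\lambda_N$. Give it the functional $\varphi\circ\pi$, where $\pi:A^f\to A$ is the homomorphism with $\pi\lambda_N=\iota_N$. Consider the statements:*

   - *(a) $(\iota_N)$ is spreadable;*
   - *(b) $(\lambda_N)$ generates an SCO;*
   - *(c) $(\iota_N)$ generates an SCO.*

   *Then (a) $\Leftrightarrow$ (b) $\Leftarrow$ (c). In the $*$-setting, if $\varphi$ is faithful, then also (a) $\Rightarrow$ (c).*

## 2. Previous work and what is new

The only earlier proof of the full theorem known to me is the original one. It uses partial shifts, which go back to Köstler [2]. Its proof of part 1 has four steps:

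1. Construct endomorphisms $\alpha_k$ of $A_\infty$ for all $k\ge0$. This involves extending the cofaces to indices $k>n$ and rechecking their identities in three cases [1, Lemma 2.1 and Theorem 2.6(a)].
2. Prove on the limit that $\alpha_{k+1}\mu_k=\mu_k$ and that $\alpha_j\alpha_i=\alpha_i\alpha_{j-1}$ for $i<j$ [1, Theorem 2.6(a)].
3. Use these relations to compute $\alpha_k\alpha_0^N\mu_0$ [1, Proposition 2.5].
4. For each moment of each subsequence, construct a product of powers of the $\alpha_k$ that moves the indices into place.

The implication (b) $\Rightarrow$ (a) then receives its own argument, and (c) $\Rightarrow$ (a) is deduced from part 1.

Later work keeps the partial shifts. Crismale, Fidaleo and Griseta give a version of step 4 over $\mathbb Z$ [3, Proposition 2.1]. Köstler, Krishnan and Wills formulate spreadability through representations of the partial shift monoid [4]. For Hilbert spaces, Evans, Gohm and Köstler shorten steps 1 and 2 by treating the isometric connecting maps as inclusions [5, Section 2].

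**What is new is the proof.** Steps 1–3 are replaced by one identity at finite level, Lemma 2, proved directly from (C). No $\alpha_k$ with $k\ge1$ is constructed, and $\alpha_0$ serves only to identify the sequence named in the statement. The product in step 4 is not needed: one deletion criterion serves every implication. In part 2, statement (b) is handled as an instance of (c). The proof also applies to SCOs with finitely many levels, where the partial shifts are not available (Section 4).

Several ingredients are classical. Words with decreasing indices are the usual normal form for cofaces [7, §VII.5], [8, §8.1]. The deletion criterion is folklore; it is implicit in [1] and appears for random partitions in [6]. The positivity argument for faithful states is the one in [1]. The introduction of [1] also remarks that formulations directly in terms of the SCO are possible. The proof below uses no result from these sources.

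## 3. The proof

For tuples of random variables on $B$, possibly with values in different spaces, write $X\sim Y$ if they have the same moments. For $X=(x_0,\dots,x_n)$, let $\partial_kX$ be $X$ with $x_k$ deleted. Its entry in position $N$ is $x_{\theta_k(N)}$. For a morphism $h$, put $hX=(hx_0,\dots,hx_n)$. Directly from the definitions,
$$
hX\sim X,\qquad\text{and}\qquad X\sim Y\ \Longrightarrow\ \partial_kX\sim\partial_kY.
$$
Given a sequence $(\iota_N)$, write $I_n=(\iota_0,\dots,\iota_n)$.

**Lemma 1.** *The sequence $(\iota_N)$ is spreadable if and only if*
$$
\partial_kI_n\sim I_{n-1}\qquad(n\ge1,\ 0\le k\le n).\tag{D}
$$

*Proof.* Spreadability gives (D) by passing to the subsequence that omits $\iota_k$. Conversely, (D) shows that $X\sim I_n$ implies $\partial_kX\sim I_{n-1}$. A tuple $(\iota_{N_0},\dots,\iota_{N_m})$ with $N_0<\dots<N_m$ arises from $I_{N_m}$ by deleting entries one at a time, so it has the moments of $I_m$. This suffices, since each moment involves only finitely many variables. ∎

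### Part 1

Given an SCO and $0\le N\le n$, omit $\delta^N$ from the word $\delta^n\cdots\delta^1\delta^0$ to obtain the *vertex*
$$
v_{n,N}=\delta^n\cdots\delta^{N+1}\,\delta^{N-1}\cdots\delta^0:A_0\to A_n.
$$
The composite is defined because its $r$-th factor from the right has index $r-1$ or $r$, and so is a coface $A_{r-1}\to A_r$. The empty word $v_{0,0}$ is the identity. Put $V_n=(v_{n,0},\dots,v_{n,n})$. For example,
$$
V_1=(\delta^1,\ \delta^0),\qquad V_2=(\delta^2\delta^1,\ \delta^2\delta^0,\ \delta^1\delta^0).
$$

**Lemma 2.** *For $n\ge1$ and $0\le k\le n$, we have $\delta^kV_{n-1}=\partial_kV_n$.*

*Proof.* In $\delta^kv_{n-1,N}$, use (C) to move $\delta^k$ to the right past the factors $\delta^j$ with $j\ge k$. Each of these becomes $\delta^{j+1}$. The resulting word has strictly decreasing indices, namely $k$ and the numbers $\theta_k(j)$ with $0\le j<n$, $j\ne N$. These are all of $0,\dots,n$ except $\theta_k(N)$. Hence the word is $v_{n,\theta_k(N)}$. ∎

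Now let $\iota_N=\alpha_0^N\mu_0$. Lemma 2 with $k=0$ gives $v_{N,N}=(\delta^0)^N$. So for $N\le n$, the two equations (L) give
$$
\iota_N=\mu_N(\delta^0)^N=\mu_n\delta^n\cdots\delta^{N+1}v_{N,N}=\mu_nv_{n,N}.
$$
That is, $I_n=\mu_nV_n$. Since morphisms preserve moments,
$$
\partial_kI_n=\mu_n\partial_kV_n=\mu_n\delta^kV_{n-1}\sim V_{n-1}\sim\mu_{n-1}V_{n-1}=I_{n-1}.\tag{S}
$$
By Lemma 1, $(\iota_N)$ is spreadable. ∎

### Part 2

**(c) $\Rightarrow$ (a).** The cofaces in (c) give $\partial_kI_n=\delta^kI_{n-1}\sim I_{n-1}$. Apply Lemma 1.

**Constructing the cofaces.** Suppose that $(\iota_N)$ is spreadable, and let $A_n$ be generated by $\iota_0(B),\dots,\iota_n(B)$. The elements of $A_{n-1}$ are the values $p(I_{n-1})$ of noncommutative polynomials $p$ in symbols $x_N(b)$, where $N<n$ and $b\in B$. The rule
$$
\delta^k:p(I_{n-1})\longmapsto p(\partial_kI_n)
$$
defines a homomorphism $A_{n-1}\to A_n$, in either setting, provided that
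$$
p(I_{n-1})=0\ \Longrightarrow\ p(\partial_kI_n)=0.\tag{W}
$$
Suppose (W) holds for all $n$, $k$ and $p$. The maps $\delta^k$ then preserve $\varphi$ by (D), and $\delta^k\iota_N=\iota_{\theta_k(N)}$. For $k\le j$, both $\theta_k\theta_j$ and $\theta_{j+1}\theta_k$ are the increasing enumeration of $\mathbb N_0\setminus\{k,j+1\}$. So (C) holds on generators, and hence everywhere. Thus *a spreadable sequence satisfying (W) generates an SCO.*

**(a) $\Rightarrow$ (c) for faithful $\varphi$.** Put $y=p(I_{n-1})$ and $z=p(\partial_kI_n)$. By (D), $\varphi(z^*z)=\varphi(y^*y)$. So $y=0$ forces $z=0$, which is (W).

**(a) $\Leftrightarrow$ (b).** The universal property of $A^f$ gives, for each $k$, a homomorphism $A^f\to A^f$ with $\lambda_N(b)\mapsto\lambda_{\theta_k(N)}(b)$. So $(\lambda_N)$ always satisfies (W). By the first two paragraphs of this part, applied to $(\lambda_N)$, this sequence generates an SCO if and only if it is spreadable. Finally, $(\lambda_N)$ and $(\iota_N)$ have the same moments, since $\pi$ is a morphism. ∎

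This proves the whole theorem.

## 4. Two remarks

**Finitely many levels.** Suppose only $A_0,\dots,A_d$ and the cofaces between them are given, subject to (C). Then $V_d$ is a spreadable finite sequence, in the sense that any two of its subsequences of equal length have the same moments.

To see this, put $\mu_n=\delta^d\cdots\delta^{n+1}:A_n\to A_d$. By the definition of the vertices, $I_n:=\mu_nV_n$ consists of the first $n+1$ entries of $V_d$. The computation (S) gives (D) for $n\le d$, and the proof of Lemma 1 applies unchanged. So the inductive limit plays no part in producing spreadability.

**Faithfulness cannot simply be dropped.** Take $A=B=\mathbb C^2$ with the state $\varphi(s,t)=s$. Let $\iota_0(s,t)=(s,s)$, and let $\iota_N$ be the identity for $N\ge1$. Every moment is the product of the first coordinates of $b_1,\dots,b_r$, so (a) holds. But a coface $\delta^0$ as in (c) would send $\iota_0(0,1)=0$ to $\iota_1(0,1)\ne0$, so (c) fails.
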